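\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Add}[Prop]{Addendum}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{introcor}{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rmk}[Prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\QF}{\mathcal{Q}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\hL}{\widehat{\mathrm{L}}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\T}{\mathrm{T}}
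\newcommand{\I}{\mathrm{I}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\oW}{\overline{W}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\hC}{\mathrm{hC}_2}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{On the Anderson dual of the L-spectra of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quadratic $\L$-spectrum of a finite group, or of any order with involution, is Anderson dual to the symmetric $\L$-spectrum of its integral representations, up to an error term whose size we compute from local Schur indices. The error vanishes for number rings, abelian groups, groups of odd order and symmetric groups. This decides for which finite fundamental groups the surgery obstructions with decoration $\langle-\infty\rangle$ are the same thing as compatible systems of twisted signatures. We also determine the cokernel of Dress' residue map on equivariant Witt groups, for all finite groups and all number fields.
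\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article compares two kinds of forms attached to a finite group $\pi$. Quadratic forms on projective $\Z\pi$-modules make up Wall's surgery obstruction groups. Invariant symmetric forms on arbitrary integral representations make up Dress' equivariant Witt groups. The latter act on the former, a fact on which the induction theorems of \cite{Dress} rest. We will see that the two theories are in fact dual to one another, and use this to answer one question about each.

\subsection{Surgery obstructions}
A simply connected surgery obstruction is a signature or an Arf invariant. By the product formula of Morgan and Sullivan \cite{MS} even the Arf invariant becomes a signature, taken modulo $2$, after multiplication with a suitable $\Z/2$-manifold. Hebestreit, Land and Nikolaus \cite{HLN} gave this observation its definitive form: They proved that $\L^\q(\Z)$ is the Anderson dual of $\L^\s(\Z)$, so that a surgery obstruction is nothing more or less than the collection of signatures of its products with symmetric test objects.

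For finite fundamental groups there is an extensive body of calculations, initiated by Wall \cite{WallV,WallVI} and surveyed in \cite{HT}. The search for invariants which detect the resulting groups has accompanied these calculations from the start. The most complete answer we know of is that of Hambleton and Madsen \cite{HM}, who detect oriented projective obstructions by passing to subquotients of hyperelementary subgroups and then applying a list of invariants of various kinds. To our knowledge it has remained open whether signatures alone suffice, as they do for the trivial group, and which systems of signatures occur.

It is no harder to address this for an arbitrary order $\Lambda$ with involution in a semisimple $\Q$-algebra $A$. The test objects are bounded complexes $Y$ of finitely generated, not necessarily projective, $\Lambda$-modules with an invariant $\Z$-valued symmetric Poincar\'e structure. We denote their $\L$-spectrum by $\G(\Lambda)$. If $X$ is a quadratic Poincar\'e complex over $\Lambda$, then $X\otimes_\Lambda Y$ is one over $\Z$, and one eighth of its signature leads to a map
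\[\Phi\colon \LL^\q(\Lambda)\lto \I(\G(\Lambda)).\]
Here $\I$ denotes Anderson duality, and $\LL^\q$ is quadratic $\L$-theory with the decoration $\langle-\infty\rangle$ familiar from the Farrell--Jones conjecture.

To state the result, let $B$ be a simple factor of $A$ which is preserved by the involution, and let $m$ be its Schur index. If $m$ is even, let $s$ be the number of places of the centre of $B$, finite or infinite, at which the local index does not divide $m/2$. This number is positive and even. Put
\[d(B)=\begin{cases} s-2 & \text{if $m$ is even and the involution is trivial on the centre,}\\
2 & \text{if $m$ is even, the involution is non-trivial on the centre and $4\mid s$,}\\
0 & \text{otherwise,}\end{cases}\]
and define the \emph{defect} $d(A)$ as the sum of the $d(B)$.

\begin{introthm}\label{thmA}
Let $\Lambda$ be an order with involution in $A$. Every homotopy group of the cofibre of $\Phi\colon \LL^\q(\Lambda)\to\I(\G(\Lambda))$ is finite of order $2^{d(A)}$. In particular, $\Phi$ is an equivalence if and only if $d(A)=0$. In even degrees $n$, the kernel of $\pi_n\Phi$ is the group of classes in $\L_n(A)$ that have trivial signatures and vanish over $A\otimes\Q_p$ for every prime $p$.
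\end{introthm}

For $M=\Q$ or $\Q/\Z$ we have $\pi_0(\L^\q(\Z);M)=M$. A class $x\in\LL^\q_n(\Lambda)$ therefore has \emph{twisted signatures} $x\cdot y\in M$, one for each $y\in\pi_{-n}(\G(\Lambda);M)$.

\begin{introcor}
Taking twisted signatures is a bijection from $\LL^\q_n(\Lambda)$ to the set of pairs of compatible homomorphisms
\[\pi_{-n}(\G(\Lambda);\Q)\lto\Q\quad\text{and}\quad\pi_{-n}(\G(\Lambda);\Q/\Z)\lto\Q/\Z\]
for all $n$ if and only if $d(A)=0$.
\end{introcor}

We add a few remarks on the statement and its proof.
\begin{enumerate}
\item The theorem covers $\Z\pi$ with any orientation character. The defect vanishes whenever all Schur indices are odd, for instance if $\pi$ is abelian, dihedral, symmetric or of odd order. It also vanishes for the quaternion group of order $8$. For the oriented quaternion group of order $2^k\geq16$, the only non-split factor is ramified precisely at the $2^{k-3}$ real places of its centre. So the duality holds for order $16$ and fails from order $32$ on.
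\item For the ring of integers $\OO$ of any number field we obtain an equivalence
\[\L^\q(\OO)\simeq\I(\L^\s(\OO))\]
of $\L^\s(\OO)$-modules, see Corollary~\ref{numberring}. For $\OO=\Z$ this is the duality of \cite{HLN}. The $\L$-groups of number rings and their products are described in \cite{CDHIII,CDHIV}, and quadratic linking forms over them were studied by Lannes \cite{Lannes}.
\item If the negative $\mathrm K$-groups of $\Lambda$ vanish, then $\LL^\q(\Lambda)$ is projective $\L$-theory. We make no claim about the finer decorations $h$ and $s$.
\item Two ideas are taken from \cite{HLN}. One is to pair quadratic against symmetric forms and to map to the Anderson dual of the sphere by means of the $E_8$-lattice. The other is that such a pairing is perfect on torsion because of the relation $ef=4$ between the de Rham and Arf classes in normal $\L$-theory. We show that this relation, together with its analogues at odd primes, yields a duality for every $p$-adic order. Wall's arithmetic square \cite{WallV} then leaves us with a question about $A$, which class field theory answers. The argument thus has the shape of Poitou--Tate duality. Anderson duality has been used to express that duality in algebraic $\mathrm K$-theory by Blumberg and Mandell \cite{BM}.
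\end{enumerate}

\subsection{Equivariant Witt groups}
Let $F$ be a number field with ring of integers $\OO$. Dress \cite{Dress} placed the Witt groups of $\pi$-invariant symmetric forms in an exact sequence
\[0\lto \mathrm W(\OO,\pi)\lto \mathrm W(F,\pi)\stackrel{\delta}{\lto}\bigoplus_{\mathfrak p}\mathrm W(\OO/\mathfrak p,\pi),\]
which raises the problem of determining the cokernel of $\delta$. For the trivial group this is the class group of $F$ modulo squares \cite[Chapter IV]{MH}. The problem was taken up by Morales \cite{Morales} and by Nebe \cite{Nebe}. The latter proved surjectivity for the analogous map over $p$-adic fields, treated nilpotent groups of odd order over number fields, and showed by examples that groups of even order behave differently. We know of no description that applies to all groups. Since the cokernel is $\pi_{-1}\G(\OO\pi)$, our method supplies one.

\begin{introthm}\label{thmB}
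For every finite group $\pi$ and every number field $F$, the group $\Hom(\coker\delta,\Q/\Z)$ is isomorphic to the group of those families
\[(x_p)\in\prod_p\L^\q_0(\OO\pi\otimes\Z_p)\]
whose image in each simple factor of $F\pi$ satisfies the conditions listed in Addendum~\ref{admissible}. If $d(F\pi)=0$, this is the torsion subgroup of the surgery obstruction group $\LL^\q_0(\OO\pi)$.
\end{introthm}

The groups $\L^\q_0(\OO\pi\otimes\Z_p)$ have one summand of order at most $4$ for each self-dual simple modular representation. For a factor of defect $0$ the condition is that the family comes from a global form with trivial signatures. For the other factors it is an explicit condition on ranks and discriminants.

\subsection{A possible description of the error term}
For a simple factor $B$ with centre $E$, let $H(B)$ be the homology in the middle of
\[\langle[B]\rangle\lto\bigoplus_v\langle[B\otimes_EE_v]\rangle\xrightarrow{\ \sum\inv_v\ }\Q/\Z,\]
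where the brackets denote cyclic subgroups of Brauer groups. If the involution is trivial on $E$, then $H(B)\cong(\Z/2)^{d(B)}$. This suggests the following, which our proof does not decide.

\begin{question}
Is the cofibre of $\Phi$ a shift of the Tate construction of a $\mathrm C_2$-action on $\bigoplus_BH(B)$?
\end{question}

\subsection*{Organisation of the paper}
Section~\ref{sec:rec} collects the general results we use. Section~\ref{sec:map} constructs $\Phi$ and extends it to the arithmetic square. The $p$-adic and the rational part of this square are the subject of Sections~\ref{sec:local} and~\ref{sec:global}, and Section~\ref{sec:proofs} deduces Theorems~\ref{thmA} and~\ref{thmB}. A known product formula for quaternionic forms is verified in the appendix.

\subsection*{Notation and conventions}
An order is a subring of a finite dimensional semisimple $\Q$-algebra which is a full lattice in it. Throughout, $\Lambda$ is an order with involution, $A=\Lambda\otimes\Q$, $\Lambda_p=\Lambda\otimes\Z_p$ and $A_p=A\otimes\Q_p$. By $S_p$ we denote the quotient of $\Lambda_p$ by its Jacobson radical, a finite semisimple $\F_p$-algebra. The symbols $\L^\q$ and $\L^\s$ refer to projective, $4$-periodic $\L$-theory, and we drop the superscript for $\Q$-algebras. Complexes are graded homologically and their tensor products are derived. For an abelian group $M$ we put $M^\vee=\Hom(M,\Q/\Z)$. Hilbert symbols $(a,b)_v$ take values in $\frac12\Z/\Z$.

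\section{Recollections on Anderson duality and L-theory}\label{sec:rec}

For $M=\Q$ or $\Q/\Z$ and a spectrum $X$ there is a spectrum $\I_M(X)=\map(X,\I_M(\Sph))$ with $\pi_n\I_M(X)=\Hom(\pi_{-n}X,M)$. The Anderson dual $\I(X)$ is the fibre of $\I_\Q(X)\to\I_{\Q/\Z}(X)$, so that there are exact sequences
\[0\lto\Ext(\pi_{-n-1}X,\Z)\lto\pi_n\I(X)\lto\Hom(\pi_{-n}X,\Z)\lto0,\]
see \cite[Section 2]{HLN}. The following reformulation is standard.

\begin{Lemma}\label{pairs}
If $\pi_{-n-1}X$ is finitely generated modulo torsion, then $\pi_n\I(X)$ is isomorphic to the group of pairs of homomorphisms $\pi_{-n}(X;\Q)\to\Q$ and $\pi_{-n}(X;\Q/\Z)\to\Q/\Z$ that commute with the projection $\Q\to\Q/\Z$.
\end{Lemma}

\begin{proof}
The map $\I(\Sph)\to\I_\Q(\Sph)$ is a rationalisation, so $\I(\Sph)$ with $M$-coefficients is $\I_M(\Sph)$. Thus a map $X[n]\to\I(\Sph)$ induces a compatible pair. By the Bockstein sequence the group of pairs is an extension of $\Hom(\pi_{-n}X,\Z)$ by the character group of the torsion in $\pi_{-n-1}X$. The assumption identifies the latter with $\Ext(\pi_{-n-1}X,\Z)$, and the five lemma applies.
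\end{proof}

We use the language of Poincar\'e $\infty$-categories from \cite{CDHI,CDHII}. The functor $\L$ on these commutes with filtered colimits and takes Poincar\'e--Verdier sequences to fibre sequences \cite[Section 4.4]{CDHII}. We also need its variant from \cite{CDHIV}.

\begin{Thm}[Calm\`es et al.]\label{karoubi}
There is a transformation $\L\to\LL$ to a lax symmetric monoidal functor which takes Poincar\'e--Verdier sequences to fibre sequences and is invariant under idempotent completion. It is an equivalence on idempotent complete categories without negative $\mathrm K$-groups. On the perfect complexes over a ring $R$ with their quadratic structure, $\LL$ takes the value $\LL^\q(R)=\L^{\langle-\infty\rangle}(R)$ of \cite{RanLower}.
\end{Thm}

The functor $\LL^\q$ commutes with finite products and filtered colimits of rings. Base change identifies the perfect complexes over $\Lambda$ and over $\prod_{p\mid N}\Lambda_p$ that become trivial after inverting an integer $N$, together with their quadratic structures. Comparing localisation sequences therefore gives the $\langle-\infty\rangle$-decorated form of the arithmetic square of Wall and Ranicki \cite{WallV,RanExact}: The square
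\[\begin{tikzcd}
\LL^\q(\Lambda)\ar[r]\ar[d]&\prod_p\LL^\q(\Lambda_p)\ar[d]\\
\LL^\q(\Lambda[\tfrac1N])\ar[r]&\prod_p\LL^\q(\Lambda_p[\tfrac1N])
\end{tikzcd}\]
is cartesian. Passing to the colimit over $N$ we obtain a cartesian square, which we write as
\begin{equation}\label{arith}
\begin{tikzcd}
\LL^\q(\Lambda)\ar[r]\ar[d]&\hL(\Lambda)\ar[d]\\
\L(A)\ar[r]&\hL(A).
\end{tikzcd}
\end{equation}
Its terms are controlled by the following results of \cite{WallIII} and \cite{RanSemi}; see also \cite{HT}.

\begin{Thm}[Wall, Ranicki]\label{wall}
The map $\L^\q(\Lambda_p)\to\L^\q(S_p)$ is an equivalence. The projective quadratic $\L$-groups of a semisimple ring vanish in odd degrees.
\end{Thm}

\begin{Cor}\label{even}
We have $\LL^\q(\Lambda_p)\simeq\L^\q(S_p)$, and the homotopy groups of $\hL(\Lambda)$, $\L(A)$ and $\hL(A)$ are concentrated in even degrees.
\end{Cor}

\begin{proof}
It remains only to recall why $\Lambda_p$ has no negative $\mathrm K$-groups. Choose a maximal order $\Gamma\supseteq\Lambda_p$ and $k$ with $\mathfrak c=p^k\Gamma\subseteq\Lambda_p$. The ring $\Gamma$ is hereditary, the rings $\Gamma/\mathfrak c$ and $\Lambda_p/\mathfrak c$ are artinian, and $\mathrm K_0(\Gamma)\to\mathrm K_0(\Gamma/\mathfrak c)$ is onto since idempotents lift. The claim follows from the Mayer--Vietoris sequence \cite[Chapter XII]{Bass}.
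\end{proof}

Finally, we recall the Weil index. Let $\psi=\prod\psi_p$ be the character of $\mathbb A_\Q/\Q$ with $\psi_\infty(t)=e^{2\pi it}$. For a symmetric form $b$ over $\Q_p$, with $p\leq\infty$, let $e^{2\pi i\gamma_p(b)}$ be the Weil index of $y\mapsto\psi_p(b(y,y)/2)$. For a place $v\mid p$ of a number field $K$ put $\gamma_v=\gamma_p\circ\Tr_{K_v/\Q_p}$. The following is proven in \cite[\S\S 25--30]{Weil}; compare \cite[Appendix 4]{MH}.

\begin{Thm}[Weil]\label{weil}
The $\gamma_v$ are homomorphisms $\mathrm W(K_v)\to\Q/\Z$ with the following properties.
\begin{enumerate}
\item We have $\gamma_\infty=\sigma/8$, where $\sigma$ is the signature. For finite $p$ the map $\gamma_p$ vanishes on even unimodular $\Z_p$-lattices.
\item The sum $\sum_{p\leq\infty}\gamma_p$ vanishes on $\mathrm W(\Q)$.
\item If $b$ is similar to the norm form of a quaternion algebra $Q$ over $K_v$, then $\gamma_v(b)=\inv_v(Q)$.
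\end{enumerate}
\end{Thm}

\section{The duality map}\label{sec:map}

Regard $\Lambda$ as a right $\Lambda\otimes\Lambda$-module by $\lambda\cdot(a\otimes b)=\bar a\lambda b$. The involution of $\Lambda$ then covers the flip of $\Lambda\otimes\Lambda$. For a subring $k\subseteq\Q$ let $\D^b(\Lambda\otimes k)$ be the derived $\infty$-category of complexes of left $\Lambda\otimes k$-modules with finitely generated total homology. On it we consider the functor
\[\QF_k(Y)=\map_k\big(\Lambda\otimes_{\Lambda\otimes\Lambda}(Y\otimes Y),k\big)^{\hC}.\]
This is a Poincar\'e structure. Its duality is $\map_k(-,k)$, made into a left module by the involution.

\begin{Def}
We put $\G(\Lambda\otimes k)=\L(\D^b(\Lambda\otimes k),\QF_k)$ and $\T=\cof(\G(\Lambda)\to\G(A))$. By $\T_p$ we denote the $\L$-spectrum of the complexes in $\D^b(\Lambda)$ with $p$-power torsion homology, formed with the shifted structure $\QF_\Z[1]$.
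\end{Def}

Composition with the reduced trace $A\to\Q$ identifies $A$-valued hermitian forms with invariant $\Q$-valued forms, so $\G(A)\simeq\L(A)$.

\begin{Prop}\label{localisation}
There are equivalences $\T_p\simeq\cof(\G(\Lambda)\to\G(\Lambda[\frac1p]))$, and these induce an equivalence $\bigoplus_p\T_p\simeq\T$.
\end{Prop}

\begin{proof}
Let $k=\Z[\frac1N]$. As $\Lambda$ is noetherian, the functor $\D^b(\Lambda)\to\D^b(\Lambda\otimes k)$ inverts $N$ on mapping spectra, and its image contains all finitely generated modules. It is therefore the Verdier quotient by the complexes with $N$-power torsion homology. The left Kan extension of $\QF_\Z$ along it takes $Y\otimes k$ to the colimit of $\QF_\Z(Y)$ along the maps induced by $N\colon Y\to Y$.

The complex $\Lambda\otimes_{\Lambda\otimes\Lambda}(Y\otimes Y)$ is bounded below with finitely generated homology groups. Hence its $\Z$-dual is bounded above and localises to its $k$-dual. Homotopy fixed points commute with filtered colimits of uniformly bounded above spectra, so the Kan extension is $\QF_k$. We thus have a Poincar\'e--Verdier sequence by \cite[Section 1.1]{CDHII}. The same computation shows that $(\D^b(A),\QF_\Q)$ is the colimit over $N$ of these quotients. Both claims follow, since torsion complexes split into their primary parts.
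\end{proof}

Now let $R$ be a flat commutative $k$-algebra and $X$ a perfect complex of right $\Lambda\otimes R$-modules. From
\[(X\otimes_\Lambda Y)\otimes_R(X\otimes_\Lambda Y)\simeq(X\otimes_RX)\otimes_{\Lambda\otimes\Lambda}(Y\otimes Y)\]
we see that a sesquilinear form $X\otimes_RX\to\Lambda\otimes R$ and a form $\Lambda\otimes_{\Lambda\otimes\Lambda}(Y\otimes Y)\to k$ compose to an $R$-valued form on the perfect complex $X\otimes_\Lambda Y$. This construction is $\mathrm C_2$-equivariant. Using the natural map $M_{\hC}\otimes N^{\hC}\to(M\otimes N)_{\hC}$, it therefore turns a quadratic structure on $X$ and a symmetric structure on $Y$ into a quadratic structure on $X\otimes_\Lambda Y$. It preserves dualities, as one may check for $X=\Lambda\otimes R$, where it is a tautology. Theorem~\ref{karoubi} consequently provides pairings
\begin{equation}\label{pairing}
\LL^\q(\Lambda\otimes R)\otimes\G(\Lambda\otimes k)\lto\LL^\q(R),
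\end{equation}
natural in the map $k\to R$.

\begin{Rmk}\label{morita}
Over a semisimple algebra, a non-singular invariant form on a module $Y$ is the same as a duality preserving structure on the functor $-\otimes Y$ to vector spaces, and the product just described evaluates this functor on $X$. It is therefore unchanged by hermitian Morita equivalence.
\end{Rmk}

Next we construct a map of cartesian squares
\begin{equation}\label{traces}
\begin{tikzcd}[column sep=small]
\L^\q(\Z)\ar[r]\ar[d]&\hL(\Z)\ar[d]\\
\L(\Q)\ar[r]&\hL(\Q)
\end{tikzcd}
\quad\lto\quad
\begin{tikzcd}[column sep=small]
\I(\Sph)\ar[r]\ar[d]&0\ar[d]\\
\I_\Q(\Sph)\ar[r]&\I_{\Q/\Z}(\Sph).
\end{tikzcd}
\end{equation}
On the lower row we take the maps given on $\pi_0$ by $\sigma/8$ and by $-\sum_{p<\infty}\gamma_p$. Parts (1) and (2) of Theorem~\ref{weil} say that the second is well defined and that the two required homotopies exist. The homotopies are unique because the relevant groups $\pi_{-1}$ vanish. The induced map $\mathrm{tr}\colon\L^\q(\Z)\to\I(\Sph)$ sends the $E_8$-lattice to $1$, so it is the map which underlies the duality of \cite{HLN}.

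\begin{Def}
The map $\Phi\colon\LL^\q(\Lambda)\to\I(\G(\Lambda))$ is the adjoint of the composite
\[\LL^\q(\Lambda)\otimes\G(\Lambda)\lto\L^\q(\Z)\stackrel{\mathrm{tr}}{\lto}\I(\Sph).\]
\end{Def}

\begin{Prop}\label{squares}
The map $\Phi$ extends to a map of cartesian squares
\[\begin{tikzcd}[column sep=small]
\LL^\q(\Lambda)\ar[r]\ar[d]&\hL(\Lambda)\ar[d]\\
\L(A)\ar[r]&\hL(A)
\end{tikzcd}
\quad\lto\quad
\begin{tikzcd}[column sep=small]
\I(\G(\Lambda))\ar[r]\ar[d]&\I_{\Q/\Z}(\T)\ar[d]\\
\I_\Q(\G(A))\ar[r]&\I_{\Q/\Z}(\G(A)).
\end{tikzcd}\]
On the homotopy groups of the lower row it is adjoint to $(x,y)\mapsto\sigma(x\cdot y)/8$ and to $(x,y)\mapsto-\sum_p\gamma_p(x_p\cdot y)$. On the upper right corner it is the product of the adjoints of
\begin{equation}\label{localpairing}
\L^\q(\Lambda_p)\otimes\T_p\lto\cof\big(\L^\q(\Z_p)\to\L(\Q_p)\big)\xrightarrow{-\gamma_p}\I_{\Q/\Z}(\Sph).
\end{equation}
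\end{Prop}

\begin{proof}
Regard the squares as maps from their left to their right column, and write $g$ for the arrow $\G(\Lambda)\to\G(A)$. By \eqref{pairing}, each column $P_0\to P_1$ of \eqref{arith} pairs with $g$ into the corresponding column of the left square in \eqref{traces}, and hence into the corresponding column $u=(I_0\to I_1)$ of the right one. By adjunction we obtain a map from $P_0\to P_1$ to the evaluation
\[\map(g,u)\lto\map(\G(A),I_1),\]
where the source is the mapping spectrum in the category of arrows. This construction is natural, so it gives a map of squares.

The evaluation is an equivalence if $u$ is one. The right square in \eqref{traces} induces an equivalence on horizontal fibres, so the target square is cartesian. For the right column we have $\map(g,u)=\I_{\Q/\Z}(\T)$. For the left column we have
\[\map(g,u)=\I(\G(\Lambda))\times_{\I_\Q(\G(\Lambda))}\I_\Q(\G(A))\simeq\I(\G(\Lambda)),\]
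since $\T$ is rationally trivial by Lemma~\ref{surgery} below.

It remains to identify the component of the upper right map in $\I_{\Q/\Z}(\T_p)$. It is already defined at the stage $N=p$ of the colimit leading to \eqref{arith}. At that stage the cofibre of $\prod_\ell\L^\q(\Z_\ell)\to\prod_\ell\L^\q(\Z_\ell[\frac1p])$ projects by an equivalence to its factor $\ell=p$. Naturality for this projection gives \eqref{localpairing}.
\end{proof}

\section{The duality for $p$-adic orders}\label{sec:local}

For even $n$ let $\mathrm W_n(S_p)$ be the Witt group of finite $S_p$-modules with a non-singular, invariant, $(-1)^{n/2}$-symmetric form with values in $\F_p$, taken modulo metabolic forms. It is a finite group. The inclusion $\F_p\cong\frac1p\Z/\Z\subseteq\Q/\Z$ and the boundary map $\Q/\Z\to\Z[1]$ give a homomorphism $\mathrm W_n(S_p)\to\pi_n\T_p$. The following combines the usual arguments by surgery and d\'evissage, compare \cite[Section 1.3]{CDHIII} and \cite{QSS}.

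\begin{Lemma}\label{surgery}
The group $\pi_n\T_p$ vanishes for odd $n$, and $\mathrm W_n(S_p)\to\pi_n\T_p$ is surjective for even $n$.
\end{Lemma}

\begin{proof}
On torsion complexes the duality of $\QF_\Z[1]$ is $Y\mapsto Y^\vee=\map_\Z(Y,\Q/\Z)$, which is exact on finite modules. An element of $\pi_n\T_p$ is represented by a complex $Y$ with a form inducing $Y\simeq Y^\vee[-n]$. Let $Y'=\tau_{>-n/2}Y$. The spectrum $\map_\Lambda(Y',Y'^\vee[-n])$ is concentrated in negative degrees, and hence so are its homotopy fixed points. The form thus vanishes on $Y'$, and we can perform algebraic surgery along $Y'\to Y$. The result is zero for odd $n$, and the homology of $Y$ in degree $-n/2$ for even $n$.

We are left with a non-singular $(-1)^{n/2}$-symmetric linking form on a finite module $M$. Its restriction to a simple submodule $M'$ is either non-singular or zero. In the first case $M'$ splits off, and in the second surgery replaces $M$ by $M'^\perp/M'$. By induction on the length, $M$ is cobordant to a sum of forms on simple modules, and these come from $\mathrm W_n(S_p)$.
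\end{proof}

In the same way, a quadratic form over $\F_p$ is a torsion Poincar\'e object over $\Z_p$, which gives a map
\[\iota\colon\L^\q_0(\F_p)\lto\pi_0\cof\big(\L^\q(\Z_p)\to\L(\Q_p)\big).\]
For an $S_p$-module $Y$ we have $X\otimes_\Lambda Y=(X\otimes_{\Lambda_p}S_p)\otimes_{S_p}Y$. So for even $n$ the first map of \eqref{localpairing} restricts to the composite
\begin{equation}\label{factor}
\L^\q_n(\Lambda_p)\times\mathrm W_{-n}(S_p)\stackrel{\cong}{\lto}\L^\q_n(S_p)\times\mathrm W_{-n}(S_p)\lto\L^\q_0(\F_p)
\end{equation}
followed by $\iota$. For a finite field $\kappa$ let $\nu_\kappa\in\L^\q_0(\kappa)$ be the norm form of its quadratic extension. It is the only non-zero class of even rank.

\begin{Lemma}\label{ef}
If $\kappa$ has characteristic $p$, then $\gamma_p\iota(\Tr_{\kappa/\F_p}\nu_\kappa)=\frac12$.
\end{Lemma}

\begin{proof}
Let $\kappa$ have $q$ elements. The quadratic form $\Tr\nu_\kappa$ has even rank and $1+(q+1)(q/p-1)$ zeros. This is less than $q^2/p$, whereas a hyperbolic form of the same rank has more than $q^2/p$ zeros. Hence $\Tr\nu_\kappa=\nu_{\F_p}$.

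This class is the reduction of the norm form $\nu\in\L^\q_0(\Z_p)$ of the unramified quadratic extension of $\Z_p$. Apply \eqref{factor} for $\Lambda=\Z$. The image of $\langle1\rangle\in\mathrm W_0(\F_p)$ in $\pi_0\T_p$ is, up to sign, that of the form $\langle p\rangle$ over $\Z[\frac1p]$. Therefore $\iota(\nu_{\F_p})$ is, up to sign, the image of $\langle p\rangle\nu\in\mathrm W(\Q_p)$. Now $\gamma_p(\nu)=0$, and $\langle p,-1\rangle\nu$ is similar to the norm form of the quaternion division algebra over $\Q_p$. Theorem~\ref{weil} gives $\gamma_p(\langle p\rangle\nu)=\frac12$.
\end{proof}

For $\kappa=\F_2$ the lemma says that the linking form $(a^2+ab+b^2)/2$ on $(\Z/2)^2$ has Gauss sum invariant $4\in\Z/8$. This is the calculation behind $ef=4$ in the appendix of \cite{HLN}, where it is attributed to Ranicki and Weiss. Nothing more is needed for general orders:

\begin{Thm}\label{local}
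The map $\hL(\Lambda)\to\I_{\Q/\Z}(\T)$ of Proposition~\ref{squares} is an equivalence, and $\mathrm W_n(S_p)\to\pi_n\T_p$ is an isomorphism for even $n$.
\end{Thm}

\begin{proof}
We claim that for even $n$ the pairing
\[\L^\q_n(S_p)\times\mathrm W_{-n}(S_p)\lto\L^\q_0(\F_p)\xrightarrow{\gamma_p\iota}\Q/\Z\]
is perfect. Granting this, the surjection of Lemma~\ref{surgery} is injective, because the pairing factors over it. So \eqref{localpairing} is perfect in even degrees. In odd degrees both sides vanish, and the theorem follows.

The pairing is an orthogonal sum over the simple factors of $S_p$, and two factors that are exchanged by the involution contribute nothing. By Wedderburn's theorem and Remark~\ref{morita} we may thus replace $S_p$ by a finite field $\kappa$ with involution, possibly changing the sign of the forms. The invariant $\F_p$-valued forms are the traces of the $\kappa$-valued ones, and the product is $\Tr(x\otimes y)$. There are three cases.

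Suppose that $p$ is odd and the involution is trivial. For skew-symmetric forms both groups vanish. For symmetric forms both are $\mathrm W(\kappa)$. A non-zero class either has odd rank, so that its product with $\nu_\kappa$ is $\nu_\kappa$, or is itself $\nu_\kappa$. By Lemma~\ref{ef} it does not lie in the radical.

Suppose that $p=2$ and the involution is trivial. Both groups are $\Z/2$, detected by the Arf invariant and the rank, respectively. Their generators $\nu_\kappa$ and $\langle1\rangle$ pair to $\frac12$ by Lemma~\ref{ef}.

Suppose that the involution has fixed field $\kappa_0\neq\kappa$. After rescaling, the forms are hermitian. Both groups are $\Z/2$, detected by the rank. With $\lambda+\bar\lambda=1$, the product of the generators is the quadratic form
\[z\longmapsto\Tr_{\kappa/\F_p}(\lambda\bar zz)=\Tr_{\kappa_0/\F_p}(\bar zz).\]
This is $\Tr\nu_{\kappa_0}$, and Lemma~\ref{ef} applies once more.
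\end{proof}

\section{The duality for semisimple algebras}\label{sec:global}

We turn to the lower row in Proposition~\ref{squares}. Fix an even integer $n$ and put
\[W=\L_n(A)\cong\pi_{-n}\G(A),\quad\hW=\pi_n\hL(A),\quad W_\infty=\L_n(A\otimes\R)\otimes\Q,\quad\bW=\hW\oplus W_\infty.\]
Thus $\hW$ is the restricted product of the Witt groups $\L_n(A_p)$ with respect to the groups $\L^\q_n(\Lambda_p)$. It depends only on $A$, because two orders agree at almost all primes. On $\bW$ we have the pairing
\[\beta(x,y)=\tfrac18\sigma(x_\infty\cdot y_\infty)+\sum_{p<\infty}\gamma_p(x_p\cdot y_p)\in\Q/\Z,\]
whose first term is extended $\Q$-bilinearly before it is reduced modulo $\Z$. Let $\Sha$ be the kernel of $W\to\bW$, let $\oW$ be its image, and let $W^\perp\subseteq\bW$ be the annihilator of $\oW$. By Weil's product formula $\oW\subseteq W^\perp$.

All of these groups split over the simple factors of $A$, and exchanged factors contribute nothing. For the rest of this section we therefore let $A$ be simple. Let $E$ be its centre and $K\subseteq E$ the fixed field of the involution. By Morita theory \cite[Chapters 7, 8 and 10]{Scharlau}, $W$ is the Witt group of one of the following types of forms:
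\begin{itemize}
\item[(O)] symmetric forms over $K$,
\item[(Sp)] alternating forms over $K$,
\item[(H$^+$)] hermitian forms over a quaternion division algebra $D$ over $K$,
\item[(H$^-$)] skew-hermitian forms over such an algebra,
\item[(U)] hermitian forms over a central division algebra $D$ of degree $m$ over $E\neq K$.
\end{itemize}
In the cases (H$^\pm$) the algebra carries its canonical involution, and we write $\Sigma=\Sigma_f\sqcup\Sigma_\infty$ for its set of ramified finite and real places, so that $s=|\Sigma|$. Replacing $n$ by $n+2$ exchanges (O) with (Sp) and (H$^+$) with (H$^-$), and preserves (U).

\begin{Thm}\label{global}
The map $W\otimes\Q\to W_\infty$ is bijective, the map $\bW\to\oW^\vee$ induced by $\beta$ is surjective, and the orders of $\Sha$ and $W^\perp/\oW$ are as follows.
\[\begin{array}{c|cccc}
&\text{\rm (O), (Sp), (U) with } d(A)=0&\ \mathrm{(H^+)}\ &\ \mathrm{(H^-)}\ &\text{\rm (U) with } d(A)=2\\ \hline
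\Sha&1&1&2^{s-2}&2\\
W^\perp/\oW&1&2^{s-2}&2^{s-2}&4
\end{array}\]
\end{Thm}

We write $\bW$ as the restricted product of groups $\bW_v$ over the places $v$ of $K$, and $\beta=\sum\beta_v$. The proof will also show:

\begin{Add}\label{admissible}
A family $(x_v)\in\hW$ lies in $W^\perp$ if and only if the following holds.
\begin{enumerate}
\item In the cases of the first column, it is the image of a torsion element of $W$.
\item In case \textup{(H$^+$)}, the sum of the ranks of the $x_v$ for $v\in\Sigma_f$ is even.
\item In case \textup{(H$^-$)}, the symmetric forms corresponding to the $x_v$ for $v\notin\Sigma$ have even rank, the discriminants of all $x_v$ come from a single $a\in K^\times$ that is positive at the real places outside $\Sigma$, and $\sum_{v\in\Sigma_f}\rk(x_v)+|\{v\in\Sigma_\infty\mid a<0\text{ at }v\}|$ is even.
\item In case \textup{(U)} with $d(A)=2$, the hermitian forms over $E_v$ corresponding to the $x_v$ at the non-split places all have ranks of the same parity, and this parity is even if some real place of $K$ does not split in $E$.
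\end{enumerate}
\end{Add}

We prepare with three lemmas.

\begin{Lemma}\label{reduce}
Let $U\subseteq\oW$ be a subgroup for which $\bW\to U^\vee$ is surjective. Then the complex $\oW\to\bW\to\oW^\vee$ has the same homology as the reduced complex
\[\oW/U\lto U^\perp/U\lto(\oW/U)^\vee.\]
\end{Lemma}

\begin{proof}
The subcomplex $\oW\to U^\perp\to(\oW/U)^\vee$ has acyclic quotient, and it contains the acyclic subcomplex $U\to U\to0$.
\end{proof}

\begin{Lemma}\label{cft}
The sum of the Hilbert symbols gives an exact sequence
\[0\lto K^\times/2\lto\mathbb A_K^\times/2\lto(K^\times/2)^\vee\lto0,\]
where $/2$ denotes the quotient by squares.
\end{Lemma}

\begin{proof}
An element that is a square at almost all places is a square. Artin reciprocity identifies the id\`ele class group modulo squares with the Galois group of the maximal abelian extension of exponent $2$, and Kummer theory identifies that group with $(K^\times/2)^\vee$.
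\end{proof}

At an infinite place, $\bW_v$ vanishes unless the forms are Morita equivalent to hermitian forms over $\R$, $\mathbb C$ or $\mathbb H$ with the standard involution. In these cases the signature identifies $\bW_v$ with $\Q$, and $\frac18\sigma(x\cdot y)$ is $\pm xy/8$, $\pm xy/4$ and $\pm xy/2$, respectively. In particular this form is non-degenerate on $W_\infty$.

Call a finite or real place $v$ \emph{orthogonal} if the forms at $v$ are Morita equivalent to symmetric forms over $K_v$. Call it \emph{unitary} if they are Morita equivalent to hermitian forms over a quadratic field extension $E_v$. At such places, ranks and signed discriminants will refer to the forms over $K_v$ or $E_v$. Let $W^\ev_v\subseteq\bW_v$ be the group of Witt classes of even rank. Put $J_v=(W_v^\ev)^2$ at orthogonal places and $J_v=W_v^\ev$ at unitary ones. The group $J_v$ is $\Z/2$ at finite places, and $4\Z$ or $2\Z$ at real ones. Let $c_v\colon J_v\to\frac12\Z/\Z$ be the Clifford invariant in the orthogonal case and $y\mapsto\inv_v(E_v/K_v,\disc y)$ in the unitary case. Finally, let $\bJ=\bigoplus J_v\subseteq\bW$, the sum over all orthogonal and unitary places.

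\begin{Lemma}\label{splitplaces}
Let $v$ be orthogonal or unitary. Then $\beta_v(x,y)=\rk(x)c_v(y)$ for every Witt class $x$ and $y\in J_v$. If $v$ is orthogonal, then $\beta_v(x,y)=(\disc x,\disc y)_v$ for $x,y\in W_v^\ev$. The map $\bW\to\bJ^\vee$ is surjective, and its kernel consists of the families with $x_v\in W^\ev_v$ at all orthogonal and unitary places.
\end{Lemma}

\begin{proof}
By Remark~\ref{morita}, $\beta_v(x,y)$ is the Weil index of a fixed scalar multiple of $x\otimes y$, transferred to $K_v$ in the unitary case. The group $J_v$ is generated by forms which are, or transfer to, multiples of quaternion norm forms, and $c_v$ is the invariant of the quaternion algebra. A product of two binary symmetric forms is a multiple of the norm form of $(\disc x,\disc y)$. So both formulas follow from Theorem~\ref{weil}\,(3) by diagonalising.

The first formula, together with the description of $\beta_v$ at real places, gives $\bW_v/W_v^\ev\cong J_v^\vee$. At almost all of these places the order is Morita equivalent, compatibly with the involution, to the ring of integers of $K_v$ or $E_v$. The subgroup defining the restricted product then consists of the unimodular forms, and these include a form of rank one. Hence $\bW$ maps onto $\prod J_v^\vee$.
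\end{proof}

\begin{proof}[Proof of Theorem~\ref{global} and Addendum~\ref{admissible}]
In case (Sp) all groups vanish. In each other case we apply Lemma~\ref{reduce} to a subgroup $U$ which visibly spans $W_\infty$. Since $\hW$ has finite exponent, the assertion about $W\otimes\Q$ then follows from the finiteness of $\Sha$. Part (1) of the addendum follows from $W^\perp=\oW$.

\medskip\noindent\emph{Case} (O).
Let $W^\ev\subseteq W$ be the fundamental ideal. By the Hasse--Minkowski theorem and Hilbert reciprocity, $W$ injects into $\bW$, and $U=(W^\ev)^2$ is identified with the kernel of $\sum c_v\colon\bJ\to\frac12\Z/\Z$ \cite[Chapter 6]{Scharlau}. By Lemma~\ref{splitplaces} the map $\bW\to U^\vee$ is onto, and $\bJ^\perp$ has index $2$ in $U^\perp$, the other coset being that of $\langle1\rangle$. The reduced complex thus has the same homology as its subcomplex
\[W^\ev/U\lto\bJ^\perp/U\lto(W/U)^\vee.\]
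This in turn contains the acyclic complex $0\to\bJ/U\to(W/W^\ev)^\vee$. The discriminant identifies the quotient with the exact sequence of Lemma~\ref{cft}.

\medskip\noindent\emph{Case} (H$^+$).
By Jacobson's theorem a hermitian form over $D$ is determined by its underlying quadratic form over $K$, and likewise over $K_v$ \cite[\S10.1]{Scharlau}. So forms over $D$ are classified by their rank and their signatures at $\Sigma_\infty$, and $\bW=(\Z/2)^{\Sigma_f}\oplus\Q^{\Sigma_\infty}$. All combinations of signs occur for forms of rank one. As $\Sigma$ is not empty, $W$ injects into $\bW$, and the classes of even rank make up $U=(2\Z)^{\Sigma_\infty}$.

The product of two forms of rank one is a multiple of the norm form of $D$, so $\beta_v(x,y)=xy/2$ at all $v\in\Sigma$. Thus $\bW\to U^\vee$ is onto, and the reduced complex is
\begin{equation}\label{diag}
\Z/2\xrightarrow{\ \text{diagonal}\ }(\Z/2)^\Sigma\xrightarrow{\ \text{sum}\ }\Z/2.
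\end{equation}
This gives all claims.

\medskip\noindent\emph{Case} (H$^-$).
Every form can be written as $\langle z_1,\dots,z_r\rangle$ with pure quaternions $z_i$. Its rank and its discriminant $\prod z_i^2$ define a homomorphism from $W$ to $V'=\Z/2\times K^\times/2$. We use the following facts \cite[\S\S10.3, 10.4]{Scharlau}, the last of which is due to Kneser \cite{Kneser}.
\begin{itemize}
\item For $v\in\Sigma_f$, rank and discriminant give an isomorphism $\bW_v\cong\Z/2\times K_v^\times/2$. For $v\in\Sigma_\infty$, forms are classified by their rank.
\item For $v\notin\Sigma$, the form $\langle z\rangle$ corresponds to a binary symmetric form of discriminant $z^2$.
\item Up to isometry, exactly $2^{s-2}$ forms are isometric at all places to a given non-zero form.
\end{itemize}
An element of $K^\times$ is the square of a pure quaternion if and only if it is a non-square at all places of $\Sigma$. By weak approximation, every element that is positive at $\Sigma_\infty$ is a product of two such elements. So the image of $W\to V'$ is
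\[V=\{(r,a)\mid a\text{ has sign }(-1)^r\text{ at all }v\in\Sigma_\infty\}.\]

Let $W'$ be the kernel of $W\to V$. A class in $\Sha$ has trivial discriminant, as this is so at all finite places. It then has even rank, as one sees at any place of $\Sigma$. Hence $\Sha\subseteq W'$, and $\Sha$ consists of the classes of forms that are hyperbolic at all places. By Kneser's theorem and Witt cancellation it has order $2^{s-2}$.

The image of $W'$ in $\bW$ lies in $\bJ$, and we claim that it is all of $\bJ$. Let $v_0$ be an orthogonal place and pick $v_1\in\Sigma$. Choose a pure quaternion $z$ such that $z^2$ is not a square at $v_0$. The quaternion algebra ramified exactly at $v_0$ and $v_1$ is split by $K(z)$, so it has the form $(z^2,b)$. The class $\langle z,-bz\rangle$ lies in $W'$, and outside $\Sigma$ it corresponds to a multiple of the norm form of $(z^2,b)$. It therefore generates $J_{v_0}$ and vanishes in all other $\bW_v$, which proves the claim.

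We may now take $U=\bJ$. By Lemmas~\ref{splitplaces} and~\ref{product}, the reduced complex is $V\to M\to V^\vee$ with
\[M=(\Z/2)^{\Sigma_f}\times\sideset{}{'}\prod_{v\notin\Sigma_\infty}K_v^\times/2,\]
and the pairing is the sum of the terms $r_vr'_v/2$ and of the Hilbert symbols. Compare it with the direct sum
\[V'\lto M'=(\Z/2)^\Sigma\times\mathbb A_K^\times/2\lto V'^\vee\]
of \eqref{diag} and the sequence of Lemma~\ref{cft}. This complex has homology only in the middle, of order $2^{s-2}$.

Let $N\subseteq M'$ be spanned by the elements $(1,-1)\in\Z/2\times K_v^\times/2$ for $v\in\Sigma_\infty$. It is isotropic since $(-1,-1)_v=\frac12$, and $N^\perp/N=M$. The map $V'\to M'/N^\perp=N^\vee$ has kernel $V$ and is onto by weak approximation. Consequently the subcomplex $V\to N^\perp\to V'^\vee$ has acyclic quotient, and it contains the acyclic complex $0\to N\to(V'/V)^\vee$. Dividing by the latter leaves $V\to M\to V^\vee$, so this complex too has homology only in the middle, of order $2^{s-2}$. The comparison also shows that an element of $M$ annihilates $V$ if and only if it lifts to an element of $N^\perp$ that annihilates $V'$. This is part (3) of the addendum.

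\medskip\noindent\emph{Case} (U).
We use Landherr's theorems \cite[\S\S10.2, 10.6]{Scharlau} in the following form. The algebra $D$ splits at every place of $K$ that does not split in $E$. So these are the unitary places, and $\bW_v=0$ at all others. Hermitian forms over $D$ are determined by their localisations. If $h_0$ is a form over $D$ and $(x_v)$ is a family of local forms of the same rank that agrees with $h_0$ almost everywhere, then the family comes from a global form if and only if $\sum c_v(x_v-h_0)=0$.

Taking $h_0$ hyperbolic of large rank, we see that the Witt classes of even rank over $D$ map isomorphically onto the kernel $U$ of $\sum c_v\colon\bJ\to\frac12\Z/\Z$. They have index $2$ in $W$, the other coset being that of a form $h$ of rank one. By Lemma~\ref{splitplaces} the map $\bW\to U^\vee$ is onto, $\bJ^\perp=\bJ$, and both inclusions $U\subseteq\bJ\subseteq U^\perp$ have index $2$. The elements of $U^\perp\setminus\bJ$ are the families of odd rank at all unitary places, and they pair non-trivially with the elements of $\bJ\setminus U$.

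Suppose that the image of $h$ does not lie in $U$. Then $\Sha=0$, and some element of $U^\perp$ pairs non-trivially with $h$. The reduced complex consists of groups of orders $2$, $4$ and $2$, with first map injective and second map surjective, so it is exact. Suppose instead that the image of $h$ lies in $U$. Then $\Sha$ has order $2$, $\oW=U$, and $W^\perp=U^\perp$, as asserted in the last column and in part (4) of the addendum. It remains to show that the second alternative occurs precisely when $d(A)=2$.

The form $h$ has local rank $m$, so its image lies in $\bJ$ if and only if $m$ is even. Assume this, and let $C$ be the discriminant algebra of the adjoint involution of $h$ \cite[\S10.E]{KMRT}. It is a central simple $K$-algebra whose formation commutes with extension of $K$. The algebra $C\otimes_KE$ is Brauer equivalent to $D^{\otimes m/2}$, and at a unitary place $C$ is Brauer equivalent to $(E_v/K_v,\disc h)$. Thus $\inv_v(C)=c_v(h)$ at unitary places. At a split place $v$ we have $\inv_v(C)=\frac12$ if the local index of $D$ at the two places above $v$ does not divide $m/2$, and $\inv_v(C)=0$ otherwise. There are $s/2$ split places of the first sort. Since the invariants of $C$ add up to zero, $\sum c_v(h)$ vanishes if and only if $4$ divides $s$.
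\end{proof}

\section{The Anderson dual of $\G(\Lambda)$}\label{sec:proofs}

We return to a general order $\Lambda$ and record the degree as a subscript on the groups of the previous section.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\Delta$ be the cofibre of $\Phi$. The cofibres of the four maps in Proposition~\ref{squares} form a cartesian square, whose upper right corner vanishes by Theorem~\ref{local}. Hence $\Delta[1]$ is the total cofibre of the square formed by the two lower rows. In other words, there is a fibre sequence
\[\Delta\lto C\lto\I_{\Q/\Z}(\G(A)),\quad\text{where}\quad C=\cof\big(\L(A)\to\hL(A)\oplus\I_\Q(\G(A))\big).\]

Let $n$ be even. We have $W_n\otimes\Q\cong W_{n,\infty}$, and the signature pairing on this space is non-degenerate. It therefore identifies $\pi_n\I_\Q(\G(A))=\Hom(W_n,\Q)$ with $W_{n,\infty}$. By Corollary~\ref{even} we find $\pi_nC=\bW_n/\oW_n$ and $\pi_{n-1}C=\Sha_{n-2}$. The map from $\pi_nC$ to $\pi_n\I_{\Q/\Z}(\G(A))=W_n^\vee$ is induced by $\beta$. By Theorem~\ref{global} its image is $\oW_n^\vee$, so its cokernel is $\Sha_n^\vee$. As $\I_{\Q/\Z}(\G(A))$ has no odd homotopy groups, we obtain
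\[\pi_n\Delta\cong W_n^\perp/\oW_n\quad\text{and}\quad0\lto\Sha_n^\vee\lto\pi_{n-1}\Delta\lto\Sha_{n-2}\lto0.\]
According to the table, a simple factor $B$ contributes $2^{d(B)}$ to the order of $W_n^\perp/\oW_n$, and also to the product of the orders of $\Sha_n$ and $\Sha_{n-2}$. This proves the first assertion.

For the last one we use the Mayer--Vietoris sequences of the squares in Proposition~\ref{squares}. The first identifies $\LL_n^\q(\Lambda)$ with the group of pairs $(x,w)\in\pi_n\hL(\Lambda)\oplus W_n$ that agree in $\hW_n$. The second embeds $\pi_n\I(\G(\Lambda))$ into $(\pi_{-n}\T)^\vee\oplus W_{n,\infty}$. By Theorem~\ref{local}, a pair lies in the kernel of $\Phi$ if and only if $x=0$ and $w$ has trivial signatures, that is, if and only if it is $(0,w)$ with $w\in\Sha_n$.
\end{proof}

The corollary in the introduction now follows from Lemma~\ref{pairs}. Its hypothesis holds because $\T$ is rationally trivial, so that modulo torsion $\pi_*\G(\Lambda)$ embeds into a lattice of signatures in each degree.

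For the remaining statements let $\OO$ be the ring of integers of a number field $F$, and let $\mathfrak d$ be its different. By Hecke's theorem the ideal class of $\mathfrak d$ is a square \cite[Chapter XIII, \S12]{WeilBNT}. We fix $c\in F^\times$ and a fractional ideal $\mathfrak a$ with $\mathfrak d^{-1}=c\,\mathfrak a^2$.

\begin{Cor}\label{numberring}
This choice determines an equivalence $\L^\q(\OO)\simeq\I(\L^\s(\OO))$ of $\L^\s(\OO)$-modules.
\end{Cor}

\begin{proof}
The ring $\OO$ is regular and $d(F)=0$, so $\Phi$ is an equivalence $\L^\q(\OO)\to\I(\G(\OO))$. Since $\Hom_\Z(\OO,\Z)=\mathfrak d^{-1}$, the spectrum $\G(\OO)$ is the $\L$-spectrum of $\mathfrak d^{-1}$-valued symmetric forms on perfect $\OO$-complexes. Tensoring with the form $(a,b)\mapsto cab$ on $\mathfrak a$ identifies it with $\L^\s(\OO)$. Let $t\colon\L^\q(\OO)\to\I(\Sph)$ be given by pairing with this form and applying $\mathrm{tr}$. Then $\Phi$ is adjoint to
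\[\L^\q(\OO)\otimes\L^\s(\OO)\lto\L^\q(\OO)\stackrel{t}{\lto}\I(\Sph),\]
where the first map is the module structure. So $\Phi$ underlies the $\L^\s(\OO)$-linear map to the coinduced module $\I(\L^\s(\OO))$ that corresponds to $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $\Lambda=\OO\pi$. Dress' map sends an invariant form $b$ over $F$ to the class of the linking form $L^\#/L$, for any invariant lattice $L$ contained in its dual $L^\#$. Up to sign, the map $\pi_0\G(A)\to\pi_0\T$ has the same description in terms of $\Q$-valued forms and $\Z$-duals, since it is given by the algebraic boundary of a lattice. Its target is $\bigoplus_p\mathrm W_0(S_p)$ by Theorem~\ref{local}. The $\Z$-dual of $\mathfrak aL$ for the form $\Tr_{F/\Q}(cb)$ is $\mathfrak aL^\#$. So the two maps differ only by isomorphisms of their sources and targets.

By Proposition~\ref{squares} and Theorem~\ref{local} we conclude that
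\[(\coker\delta)^\vee\cong\ker\big((\pi_0\T)^\vee\to W_0^\vee\big)\cong\{x\in\pi_0\hL(\Lambda)\mid\text{the image of $x$ in $\hW_0$ lies in }W_0^\perp\}.\]
Addendum~\ref{admissible} spells out this condition for each simple factor.

If $d(A)=0$, then $\Sha_0=0$ and $W_0^\perp=\oW_0$. The condition then says that $x$ agrees in $\hW_0$ with a unique torsion class $w\in W_0$. As $\pi_0\hL(\Lambda)$ has finite exponent, these pairs $(x,w)$ are exactly the torsion elements of $\LL^\q_0(\Lambda)$.
\end{proof}

\appendix
\section{The product of two skew-hermitian forms}

Products of forms over quaternion algebras were studied by Lewis \cite{Lewis}, and the formula we need can also be found in \cite{Garrel}. We include the short calculation.

\begin{Lemma}\label{product}
Let $D$ be a quaternion division algebra over a field $K$ of characteristic $0$, and let $z_1,z_2$ be non-zero pure quaternions. The form $b(x,x')=\Trd(\bar xz_1x'z_2)$ on $D$ is similar to the norm form of a quaternion algebra with Brauer class $[D]+(z_1^2,z_2^2)$. Consequently, in case \textup{(H$^-$)} of Section~\ref{sec:global} we have
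\[\beta_v(x,y)=\tfrac12\rk(x)\rk(y)+(\disc x,\disc y)_v\]
for $v\in\Sigma_f$.
\end{Lemma}

\begin{proof}
Choose a non-zero pure quaternion $j$ that anticommutes with $z_1$ and $z_2$, and put $K'=K(j)$. Then $D=K'\oplus z_1K'$, the element $w=z_1z_2$ lies in $K'$, and $z_1y=\bar yz_1$ for $y\in K'$. For $y,y'\in K'$ we compute
\[b(y,y)=\Tr_{K'/K}(w\bar y^2),\qquad b(z_1y,z_1y)=-z_1^2\,b(y,y),\qquad b(y,z_1y')=z_1^2\Trd(\bar yy'z_2)=0.\]
The restriction of $b$ to $K'$ has determinant $j^2\,\mathrm N_{K'/K}(w)=j^2z_1^2z_2^2$ modulo squares. Hence $b$ is similar to $\langle1,-z_1^2\rangle\otimes\langle1,j^2z_1^2z_2^2\rangle$, which is the norm form of
\[(z_1^2,-j^2z_1^2z_2^2)=(z_1^2,j^2)+(z_1^2,z_2^2)=[D]+(z_1^2,z_2^2).\]
Up to sign, $b$ is the product of $\langle z_1\rangle$ and $\langle z_2\rangle$. The second claim therefore holds for forms of rank one by Theorem~\ref{weil}\,(3), and in general by bilinearity.
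\end{proof}

\begin{thebibliography}{KMRT98}

\bibitem[Bas68]{Bass} H.~Bass, \emph{Algebraic K-theory}, Benjamin, 1968.

\bibitem[BM20]{BM} A.~Blumberg and M.~Mandell, \emph{K-theoretic Tate--Poitou duality and the fiber of the cyclotomic trace}, Invent. Math. \textbf{221} (2020).

\bibitem[CDH-I]{CDHI} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories I: Foundations}, Selecta Math. \textbf{29} (2023).

\bibitem[CDH-II]{CDHII} \bysame, \emph{Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity}, arXiv:2009.07224.

\bibitem[CDH-III]{CDHIII} \bysame, \emph{Hermitian K-theory for stable $\infty$-categories III: Grothendieck--Witt groups of rings}, arXiv:2009.07225.

\bibitem[CDH-IV]{CDHIV} \bysame, \emph{Hermitian K-theory for stable $\infty$-categories IV: Karoubi--Grothendieck--Witt theory}, arXiv:2611.13248.

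\bibitem[Dre75]{Dress} A.~Dress, \emph{Induction and structure theorems for orthogonal representations of finite groups}, Ann. of Math. \textbf{102} (1975), 291--325.

\bibitem[Gar23]{Garrel} N.~Garrel, \emph{Mixed Witt rings of algebras with involution}, Canad. J. Math. \textbf{75} (2023).

\bibitem[HLN21]{HLN} F.~Hebestreit, M.~Land and T.~Nikolaus, \emph{On the homotopy type of L-spectra of the integers}, J. Topol. \textbf{14} (2021), 183--214.

\bibitem[HM93]{HM} I.~Hambleton and I.~Madsen, \emph{On the computation of the projective surgery obstruction groups}, K-Theory \textbf{7} (1993), 537--574.

\bibitem[HT00]{HT} I.~Hambleton and L.~Taylor, \emph{A guide to the calculation of the surgery obstruction groups for finite groups}, Surveys on surgery theory, Vol.~1, Ann. of Math. Stud. 145, 2000, 225--274.

\bibitem[KMRT98]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

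\bibitem[Kne69]{Kneser} M.~Kneser, \emph{Lectures on Galois cohomology of classical groups}, Tata Institute, 1969.

\bibitem[Lan75]{Lannes} J.~Lannes, \emph{Formes quadratiques d'enlacement sur l'anneau des entiers d'un corps de nombres}, Ann. Sci. \'Ecole Norm. Sup. \textbf{8} (1975), 535--579.

\bibitem[Lew80]{Lewis} D.~Lewis, \emph{A product of hermitian forms over quaternion division algebras}, J. London Math. Soc. \textbf{22} (1980).

\bibitem[MH73]{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem[Mor90]{Morales} J.~Morales, \emph{Equivariant Witt groups}, Canad. Math. Bull. \textbf{33} (1990).

\bibitem[MS74]{MS} J.~Morgan and D.~Sullivan, \emph{The transversality characteristic class and linking cycles in surgery theory}, Ann. of Math. \textbf{99} (1974), 463--544.

\bibitem[Neb00]{Nebe} G.~Nebe, \emph{On the cokernel of the Witt decomposition map}, J. Th\'eor. Nombres Bordeaux \textbf{12} (2000), 489--501.

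\bibitem[QSS79]{QSS} H.-G.~Quebbemann, W.~Scharlau and M.~Schulte, \emph{Quadratic and hermitian forms in additive and abelian categories}, J. Algebra \textbf{59} (1979), 264--289.

\bibitem[Ran78]{RanSemi} A.~Ranicki, \emph{On the algebraic L-theory of semisimple rings}, J. Algebra \textbf{50} (1978), 242--243.

\bibitem[Ran81]{RanExact} \bysame, \emph{Exact sequences in the algebraic theory of surgery}, Princeton Univ. Press, 1981.

\bibitem[Ran92]{RanLower} \bysame, \emph{Lower K- and L-theory}, Cambridge Univ. Press, 1992.

\bibitem[Sch85]{Scharlau} W.~Scharlau, \emph{Quadratic and hermitian forms}, Springer, 1985.

\bibitem[Wal73]{WallIII} C.~T.~C.~Wall, \emph{On the classification of hermitian forms III. Complete semilocal rings}, Invent. Math. \textbf{19} (1973), 59--71.

\bibitem[Wal74]{WallV} \bysame, \emph{On the classification of hermitian forms V. Global rings}, Invent. Math. \textbf{23} (1974), 261--288.

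\bibitem[Wal76]{WallVI} \bysame, \emph{Classification of hermitian forms VI. Group rings}, Ann. of Math. \textbf{103} (1976), 1--80.

\bibitem[Wei64]{Weil} A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem[Wei74]{WeilBNT} \bysame, \emph{Basic number theory}, third edition, Springer, 1974.

\end{thebibliography}

\end{document}
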